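\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\up}{\upsilon}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Backtracks of excited random walks]{Backtracks and long excursions of transient excited random walks}
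\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the scaling limit of the backtracks of a transient one-dimensional excited random walk, i.e.\ of its excursions below its running maximum. For every total drift $\delta>1$ the deep backtracks converge to a Poisson process of excursions of a perturbed Brownian motion. For $1<\delta<2$ this yields a diffusive functional limit theorem for the distance to the maximum. An excursion from the origin, conditioned to be long and finite, jumps in the limit to a Pareto distributed height and descends as a perturbed Bessel process. The proofs use path surgery in place of branching processes and cover cookies of both signs, bounded jumps and strips. In this generality we obtain the exact tails of finite excursions and show that the walk is strongly transient iff $|\delta|>3$.
\end{abstract}
\maketitle

\section{Introduction}
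A transient one-dimensional excited random walk (ERW) is held up by rare episodes during which it falls far behind its running maximum. These \emph{backtracks} cause the phase transitions of the model, including the transition to strong transience discovered by Kosygina and Zerner \cite{KZ14}. They have been studied through branching processes. Those processes record how often each edge is crossed but not in which order, and they are tied to nearest neighbor steps on $\Z$. In this paper we determine the scaling limit of the backtracks themselves. We show that it depends only on the total drift per unit length, and not on the graph or on the jumps.

Let $F$ be a finite abelian group and let $G:=\Z\times F$, with origin $o$. The first coordinate $h(z)$ of a site $z\in G$ is its \emph{level}. The allowed steps form a finite set $\cE\subset G$ which contains $(\pm1,0)$ and a set of generators of $\{0\}\times F$. Put $L:=\max_{e\in\cE}|h(e)|$. Let $\mu$ be a probability measure with support $\cE$ under which $h$ has mean $0$ and variance $\si^2$. A cookie environment $\om$ assigns to each $z\in G$ and $i\ge1$ a probability measure $\om(z,i,\cdot)$ on $\cE$. The ERW $(\xi_t)_{t\ge0}$ starts at $o$ and, on its $i$-th visit to $z$, makes the step $e$ with probability $\om(z,i,e)$. The environment is random. We always assume that its law $\PP$ has the following properties for some $M\ge1$:
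\begin{equation*}
\mbox{The stacks $\om(z,\cdot,\cdot)$, $z\in G$, are i.i.d.}\tag{IID}
\end{equation*}
\begin{equation*}
\PP[\om(o,i,e)>0\mbox{ for all $i\ge1$ and $e\in\cE$}]>0.\tag{EL}
\end{equation*}
\begin{equation*}
\om(z,i,\cdot)=\mu\quad\mbox{for all $z\in G$ and $i>M$.}\tag{BD$_\mathrm{M}$}
\end{equation*}
The cookies may push in either direction. We write $P$ and $E$ for the law of the walk averaged over $\om$ and the corresponding expectation. The total drift per level is
\[
\delta:=|F|\ \EE\bigg[\sum_{i=1}^M\sum_{e\in\cE}\om(o,i,e)h(e)\bigg].
\]
The \emph{classical} model of \cite{BW03,Zer05,KZ08} is the case $G=\Z$, $\cE=\{\pm1\}$. There, under a slightly weaker form of (EL), the following is known.
\begin{itemize}
\item The walk is transient iff $|\delta|>1$ \cite{Zer05,KZ08}, and has non-zero speed iff $|\delta|>2$ \cite{BS08a,KZ08}.
\item For $\delta>1$ its hitting times obey stable or Gaussian limit laws \cite{BS08b,KZ08,KM11}. The tails of excursions and the probabilities of slowdowns are given in \cite{KZ14,DK15,Pet15a}.
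\item For $|\delta|<1$ it scales to a Brownian motion perturbed at its extrema \cite{Dol11,DK12}.
\end{itemize}
Beyond the classical model, the threshold $\delta=1$ was established for cookies with non-negative drift on strips \cite{Zer06} and with long jumps \cite{DP17}. See also \cite{Dol11,CHN21} and the survey \cite{KZ13}.

Let
\[
X_t:=h(\xi_t),\qquad S_t:=\max_{t'\le t}X_{t'},\qquad Y_t:=S_t-X_t,
\]
\[
T_n:=\inf\{t:X_t\ge n\},\qquad T_-:=\inf\{t:X_t<0\},\qquad R:=\inf\{t\ge1:\xi_t=o\},
\]
and $p:=P[T_-=\infty]$. A \emph{backtrack} is an excursion of $Y$ away from $0$. Its \emph{location} is the value of $S$ at its beginning.

We next describe the limit. Let $\cU$ be the space of continuous functions $f:[0,\infty)\to\R$ equipped with a finite lifetime $\zeta$ after which they are constant. The distance is $\sup|f-f'|+|\zeta-\zeta'|$, and $H:=\sup f$. The \emph{$n$-rescaling} of a piece $(Y_t)_{t_0\le t\le t_1}$, interpolated linearly, is the element
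\[
f(t)=n^{-1}Y_{(t_0+n^2t/\si^2)\wedge t_1},\qquad \zeta=\si^2(t_1-t_0)/n^2
\]
of $\cU$. Let $W$ be a standard Brownian motion and write $f^*(t):=\sup_{t'\le t}f(t')$. For $\delta>1$ and $0<y\le u$ let $Z^{y,u}$ be the solution of
\begin{equation}\label{Z}
Z(t)=y+W(t)-(\delta-1)(Z^*(t)-u)^+.
\end{equation}
There is a unique measure $\bn$ on the positive excursions in $\cU$ such that for every $y>0$,
\begin{equation}\label{n}
\parbox{11.5cm}{$\bn[H\ge y]=y^{-\delta}$, and under $\bn[\,\cdot\mid H\ge y]$ the path after its first visit to $y$ is distributed as $Z^{y,y}$ stopped at $0$.}
\end{equation}
See Lemma \ref{pbm}. Let $\Gamma$ be a path with law $\bn[\,\cdot\mid H\ge1]$, stopped on reaching $1$, and let $\Theta$ be its lifetime. Then
\[
E\big[e^{-\la^2\Theta/2}\big]=(\la/\sinh\la)^\delta .
\]
The process $\Gamma$ is the three-dimensional perturbed Bessel process of \cite{DWY98} with parameter $1-\delta$. We shall only use the description just given.

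\begin{theorem}\label{back}{\bf (Scaling limit of backtracks)}
Let $\delta>1$. There is $c_0\in(0,\infty)$ such that the following holds as $n\to\infty$.

{\rm (a)} Associate with each backtrack the pair formed by its location divided by $n^\delta$ and its $n$-rescaling. These pairs converge in distribution to a Poisson point process $\{(x_i,f_i)\}$ on $[0,\infty)\times\cU$ with intensity $c_0\,dx\otimes\bn$.

{\rm (b)} Let $1<\delta<2$. Let $\cT(x):=\sum_{x_i\le x}\zeta(f_i)$, which is a stable subordinator of index $\delta/2$, and let $\Lambda$ be its inverse. Let $\cY$ be the continuous process which follows $f_i$ during $[\cT(x_i-),\cT(x_i)]$ and vanishes at all other times. Then, in the topology of locally uniform convergence,
\[
\left(\frac{S_{n^2t/\si^2}}{n^\delta},\ \frac{S_{n^2t/\si^2}-X_{n^2t/\si^2}}{n}\right)_{t\ge0}\ \Longrightarrow\ (\Lambda(t),\cY(t))_{t\ge0}.
\]
\end{theorem}

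Part (b) is an analog of L\'evy's theorem on Brownian motion and its maximum: the maximum becomes the local time at zero of the distance to the maximum. Here, however, the two live on different scales.

\begin{theorem}\label{exc}{\bf (Depth, duration and shape of long excursions)}
Let $\delta>1$. Then $p>0$ and
\begin{eqnarray}
\lim_{n\to\infty}n^{\delta-1}P[T_n<T_-<\infty]&=&\frac{pc_0}{\delta-1},\label{depth}\\
\lim_{n\to\infty}n^{(\delta-1)/2}P[n<T_-<\infty]&=&\frac{pc_0}{\delta-1}\,E\Big[(\Theta/\si^2)^{(\delta-1)/2}\Big].\label{dur}
\end{eqnarray}
Let $U$ be independent of $\Gamma$ with $P[U>x]=x^{1-\delta}$ for $x\ge1$. Conditionally on $T_n<T_-<\infty$, the pair formed by $S_{T_-}/n$ and the $n$-rescaling of $(Y_t)_{t\le T_-}$ converges in distribution to $(U,\,U\Gamma(\cdot/U^2))$. Moreover, for some $\beta>0$ the conditional probability that the level $S_{T_-}$ is reached by time $n^{2-\beta}$ tends to $1$.
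\end{theorem}

Thus the rescaled excursion of $X$ jumps at time $0$ to the height $U$ and then follows $U-U\Gamma(t/U^2)$ back to $0$. To our knowledge, Theorem \ref{back} (apart from the convergence of $S$ alone) and the path statements of Theorem \ref{exc} are new even for the classical model. For that model the existence of the limits (\ref{depth}) and (\ref{dur}) is due to \cite{KZ14}.

A transient walk is \emph{strongly transient} if $E[R,\,R<\infty]<\infty$.

\begin{cor}\label{strong}{\bf (Universality of the threshold for strong transience)}
If $|\delta|\le1$ then the walk is recurrent. If $|\delta|>1$ then it is transient and, for $q>0$,
\[
E[R^q,\,R<\infty]<\infty\quad\mbox{iff}\quad q<(|\delta|-1)/2 .
\]
In particular, the walk is strongly transient iff $|\delta|>3$.
\end{cor}

\begin{remark}{\rm {\bf (The symmetry $\delta\leftrightarrow2-\delta$ fails for paths)}
In the classical model with $\delta>1$, the local times of an excursion conditioned to be finite have the same scaling limit as those for the parameter $2-\delta$, see \cite{KZ14}. One might expect the same of the paths. This is false. For a parameter less than $1$, Propositions \ref{exh}(b) and \ref{rt} show that on $\{T_n<T_-\}$ the martingale part of $X$ has to reach a value of order $n$. Hence the ascent takes time at least $n^{2-o(1)}$, in contrast to Theorem \ref{exc}.}
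\end{remark}

\begin{remark}{\rm {\bf (Other thresholds)}
By (\ref{slablim}) below, the time between two regenerations has a tail asymptotic to a multiple of $t^{-\delta/2}$. So it has a finite mean iff $\delta>2$ and a finite variance iff $\delta>4$, as in the classical model. For random walks in random environment, by comparison, averaged strong transience is equivalent to ballisticity \cite{Pet15b}.}
\end{remark}

Our method needs each level to be finite and does not reach $\Z^d$.

\begin{problem}{\rm Consider an ERW on $\Z^d$, $d\ge2$, with boundedly many i.i.d.\ elliptic cookies of arbitrary directions. Does directional transience imply strong transience?}
\end{problem}

Here is the reason for (\ref{Z}). A walk moving to the right consumes on average one unit of drift per level and leaves $\delta-1$ units behind. When it backtracks it consumes almost all that was left. So it moves like a martingale except at the deepest point of the backtrack, where it is pushed back with strength $\delta-1$. Martingale decompositions of this kind go back to \cite{Zer05,Zer06} and give the scaling limits of \cite{Dol11,DK12} in the recurrent case. The difficulty is that we need the decomposition on events of small and initially unknown probability.

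Our main tool is a surgery estimate, Proposition \ref{thin}. It shows that a path without cut times exhausts almost all sites in its range, up to an exceptional weight $\exp(-n^{2/3})$. An explicit strategy produces a backtrack of depth $n$ with probability at least $\exp(-C\sqrt n)$. The room between these two bounds starts a recursion over scales, which ends in exact asymptotics. The decomposition of paths into irreducible pieces and the counting of local insertions follow ideas of Kesten \cite{Kes63}, and the regeneration structure is that of \cite{SZ99}. A description of transient motion by isolated traps is familiar for random walks in random environment, see e.g.\ \cite{ESZ09}. Here the walk creates its own traps.

Section \ref{paths} introduces the decomposition of paths and Section \ref{surg} contains the surgery. In Section \ref{hooks} we view the walk from its first deep backtrack. Section \ref{diff} approximates this backtrack by (\ref{Z}) and finds its probability. The main results are proved in Section \ref{main}. Facts about Brownian motion are collected in the Appendix.

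{\bf Notation.} Constants $c,C\in(0,\infty)$ depend only on the model and may change from line to line. A quantity is \emph{negligible} if it is $O(n^{-k})$ for every $k$. Measures on $\cU$ or $\R\times\cU$ converge \emph{away from $0$} if the integrals of all bounded Lipschitz functions vanishing in a neighborhood of $0$ converge, see \cite{HL06}. Likewise, convergence of point processes refers to their restrictions to sets on which $x$ is bounded and $f$ is bounded away from $0$.

\section{Paths, slabs and free steps}\label{paths}
Given $\om$, let $I(z,i)$ be independent \emph{arrows} with laws $\om(z,i,\cdot)$, and let the $i$-th step from $z$ be $I(z,i)$. Under $P$ the stacks $(I(z,i))_{i\ge1}$ are i.i.d. The arrows with $i>M$ are i.i.d.\ with law $\mu$ and independent of the others. We call a step a \emph{cookie step} if $i\le M$ and \emph{free} otherwise. A site is \emph{exhausted} once $M$ steps have been taken from it. Write
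\[
X_t=B_t+D_t,
\]
where $B$ and $D$ add up the level increments of the free steps and of the cookie steps, respectively. The \emph{span} of a piece of trajectory is the number of levels from its lowest to its highest one. We use two facts throughout.
\begin{itemize}
\item[(F1)] After any stopping time the level increments of the successive free steps form a centered random walk with variance $\si^2$, independent of the past. We call it the \emph{free walk}. If there are only finitely many free steps, we extend it by auxiliary ones.
\item[(F2)] A piece of span at most $n$ contains at most $M|F|n$ cookie steps. Hence $B$ and $D$ vary by at most $Cn$ along it.
\end{itemize}

A \emph{path} is a finite sequence $\pi=(z_0,\dots,z_t)$ with increments in $\cE$. Unless stated otherwise it is translated so that $z_0=o$. Its \emph{weight} $P(\pi)$ is the probability that the walk begins with $\pi$. This weight is a product over sites. A site from which $\pi$ takes the steps $e_1,\dots,e_k$ contributes the factor
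\begin{equation}\label{q}
q(e_1,\dots,e_k):=P[I(o,i)=e_i\mbox{ for all }i\le k]\ \ge\ \kappa^k ,
\end{equation}
where $\kappa>0$ exists by (EL) and (BD$_\mathrm{M}$). The weight of a family of paths is the sum of their weights. It bounds the probability that some initial piece of the walk belongs to the family.

\begin{lemma}\label{exit}{\bf (Exit times)}
After any stopping time, the conditional probability that the next $t$ steps have span at most $n$ is at most $Ce^{-ct/n^2}$. The paths of span at most $n$ have weight at most $Cn^2$.
\end{lemma}
\begin{proof}
By (F2), on this event the free walk stays within distance $Cn$ of its starting point for $t-Cn$ steps. Summing over $t$ gives the second claim.
\end{proof}

The \emph{gap} $g$ separates the levels $\le g$ from the levels $>g$. A time $t_0\in\{1,\dots,t\}$ is a \emph{cut time} of $\pi$, and $h(z_{t_0})$ a \emph{cut level}, if all earlier levels are less than $h(z_{t_0})$ and all later ones are at least $h(z_{t_0})$. For $g\ge0$,
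\begin{equation}\label{cut}
\parbox{11.5cm}{$g+1$ is a cut level iff exactly one step crosses the gap $g$ and this step ends at level $g+1$.}
\end{equation}
A path is \emph{irreducible} if it has no cut time before its final time, and \emph{positive} if it visits no negative level. A \emph{slab} is a positive irreducible path whose final time is a cut time. Its \emph{width} $w\ge1$ is its final level.

The cut times divide a path into irreducible pieces. All pieces but the first are positive, and all but the first and the last are slabs. Different pieces take their steps from different sites, so the weight of the path is the product of their weights. Let $b_k$ be the weight of all concatenations of slabs with total width $k$. For $k\ge1$ these are the positive paths which end with a strict record at level $k$. Hence
\begin{equation}\label{bk}
b_k\le P[T_k<T_-]\le b_k+\dots+b_{k+L-1}.
\end{equation}
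A \emph{regeneration time} is a cut time of the infinite trajectory.

\begin{lemma}\label{reg}{\bf (Regeneration)}
Let $p>0$. Then the weights define a probability measure $Q$ on slabs. Given $T_-=\infty$, the walk is a concatenation of i.i.d.\ slabs with law $Q$. On $\{\sup X=\infty\}$ there is a.s.\ a regeneration time, and the same description holds after the first one. Moreover,
\[
m:=E_Q[w]<\infty\qquad\mbox{and}\qquad E_Q[D]=m,
\]
where $D$ denotes the total level increment of the cookie steps of the slab.
\end{lemma}
\begin{proof}
At a strict record of $X$ no step has yet been taken from the current level or above. Until it goes below this level, the walk is therefore an independent copy of the walk stopped at $T_-$. Call this an \emph{attempt}. It succeeds, i.e.\ never ends, with probability $p$. Start a new attempt at the first strict record after each failure. This produces regeneration times a.s.\ on $\{\sup X=\infty\}$, and thus on $\{T_-=\infty\}$ by Lemma \ref{exit}.

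The event that $T_-=\infty$ and the first $k$ pieces between regenerations are the slabs $\pi_1,\dots,\pi_k$ has probability $P(\pi_1)\cdots P(\pi_k)\,p$. This proves the statements about $Q$. By (\ref{bk}) and the elementary renewal theorem, $m\le L/p$.

Finally, $B_{T_n\wedge T_-}/n$ has mean $0$ and is bounded by (F2). It converges a.s.\ to $1-E_Q[D]/m$ on $\{T_-=\infty\}$ and to $0$ elsewhere.
\end{proof}

Let $\rho_r:=\inf\{t:Y_t\ge r\}$.

\begin{lemma}\label{seed}{\bf (Crude lower bounds)}
For large $n$, both $P[T_n<T_-]$ and $P[\rho_n<T_-\wedge T_{3n}]$ are at least $e^{-C\sqrt n}$.
\end{lemma}
\begin{proof}
Let $k:=\lceil\sqrt n\,\rceil$. There is a path of length at most $Ck$ which stays in the levels $[0,6k]$, exhausts all their sites and ends at level $3k$. The walk follows it with probability at least $\kappa^{Ck}$. Afterwards it can reach a negative level only if the free walk falls $k$ below its running maximum.

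The free walk gains $k/4$ before losing $k/4$ with probability at least $1/3$. By repetition, with probability at least $e^{-Cn/k}$ it gains $C_1n$ without falling $k$ below its maximum. For $C_1$ large, (F2) then forces $T_n<T_-$.

For the second bound, first require $T_{2n}<T_-$ and then follow the above path from $\xi_{T_{2n}}$. Now ask the free walk to lose $C_1n$ without rising $k$ above its running minimum. The walk cannot pass the top of the exhausted block, and so by (F2) it backtracks by $n$.
\end{proof}

\section{Path surgery and exhaustion of cookies}\label{surg}
A gap $g\ge0$ is \emph{$K$-thin} for a path if the path crosses it at least once and at most $K$ times. Let $\chi(\pi)$ be the number of cut times of $\pi$.

\begin{prop}\label{thin}{\bf (Thin gaps)}
For all $N,K,j\ge1$,
\[
\sum 2^{-\chi(\pi)}P(\pi)\le CN^2\exp\big(-je^{-CK}\big),
\]
where the sum is over the paths of span at most $N$ with at least $j$ $K$-thin gaps.
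\end{prop}
\begin{proof}
For any two sites whose levels differ by at most $L$ fix a \emph{connector}, that is, a path of length at most $C$ from one to the other which stays between their levels.

Given a gap $g\ge0$, call a site left or right according to its side of $g$. A path splits into alternating left and right \emph{sojourns}, the maximal runs of steps taken from left sites or from right sites. Every sojourn except possibly the last ends with a step across $g$. By (\ref{q}), $P(\pi)$ is the product of a left weight and a right weight. Fix the list of crossing steps, including their endpoints. Then
\begin{equation}\label{sum1}
\parbox{11.5cm}{if all sojourns on one side end with a crossing, the weight of that side, summed over all choices of its sojourns, is at most $1$.}
\end{equation}
Indeed, launch walkers one after another from the prescribed entrance sites, using common stacks, and stop each when it crosses $g$. The weights in question are the probabilities of disjoint outcomes of this experiment.

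Call a thin gap \emph{closed} if the path ends to its left and \emph{open} otherwise. It suffices to treat the two kinds separately.

\emph{Closed gaps.} Let $A_j$ be the weight of the paths of span at most $N$ with at least $j$ closed thin gaps. Given such a path, let $g$ be the $j$-th of these gaps from the left. Replace each right sojourn by the connector from its first site to its last right site, followed by its original crossing step.

This does not increase the span or change the steps across the gaps $\le g$. The new path stays in the levels $\le g+L$. So it has at least $j$ and fewer than $j+L$ closed thin gaps, and $g$ is the $j$-th one. Its right weight is at least $\kappa^{CK}$. By (\ref{sum1}), its preimages together weigh at most $\kappa^{-CK}$ times as much as it does. Hence
\[
A_j\le\kappa^{-CK}(A_j-A_{j+L}),\qquad\mbox{i.e.}\qquad A_{j+L}\le(1-\kappa^{CK})A_j.
\]
Since $A_1\le CN^2$ by Lemma \ref{exit}, the required bound follows.

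\emph{Open gaps.} Let $g$ be an open thin gap of $\pi$. We build two paths.
\begin{itemize}
\item The path $\pi^-$ keeps the left sojourns and all crossing steps. Each right sojourn but the last is shortened to a connector as above. The last one is replaced by steps $(1,0)$ up to level $g+L+1$.
\item The path $\pi^+$ keeps the right sojourns and all crossing steps, and each left sojourn is shortened to a connector. Its first connector starts at level $g-L+1$, with the same $F$-coordinate as the endpoint of $\pi^-$.
\end{itemize}
Let $\pi'$ consist of $\pi^-$ followed by $\pi^+$ shifted by $(2L,0)$. The junction is a cut time of $\pi'$. Moreover, $\pi^-$ has the left weight of $\pi$ and $\pi^+$ has its right weight. Therefore
\[
P(\pi')=P(\pi^-)P(\pi^+)\ge\kappa^{CK}P(\pi).
\]
The steps of $\pi'$ across the gaps $\le g$ are those of $\pi$. Its steps across the gaps $\ge g+2L$ are the shifted steps of $\pi$ across the gaps $\ge g$. By (\ref{cut}), $\chi(\pi')\le\chi(\pi)+2L$. The span grows by at most $2L$. Given $\pi'$ and the level of the junction, we recover $g$, $\pi^-$, $\pi^+$ and hence $\pi$.

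Now take any set $J$ of open thin gaps of $\pi$ and operate at each of them, from right to left. The resulting path $\pi_J$ has span at most $(2L+1)N$ and satisfies
\[
2^{-\chi(\pi_J)}P(\pi_J)\ge\theta^{|J|}\,2^{-\chi(\pi)}P(\pi),\qquad \theta:=4^{-L}\kappa^{CK}.
\]
The pair $(\pi,J)$ is determined by $\pi_J$ and the set of its junction levels, which is one of the $2^{\chi(\pi_J)}$ subsets of its cut levels. Summing over all $\pi$ with at least $j$ open thin gaps and all $J$, and using Lemma \ref{exit}, we get
\[
(1+\theta)^j\sum_\pi2^{-\chi(\pi)}P(\pi)\le CN^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{plus}
If $P[X_t\to+\infty]>0$ then $p>0$.
\end{lemma}
\begin{proof}
For some $K$, the probability that $T_n<\infty$ and the gap $0$ is crossed at most $K$ times up to $T_n$ is bounded below in $n$. Map each such path $\pi$, stopped at $T_n$, to the path $\pi^+$ for $g=0$, now started at $(1-L,0)$. By (\ref{sum1}), the preimages of $\pi^+$ have weight at most $\kappa^{-CK}P(\pi^+)$. Hence $P[T_{n+L-1}<T_-]$ is bounded below.
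\end{proof}

For an interval $J$ of levels let $D_J$ be the total level increment of the cookie steps which a path takes from the levels in $J$. Write $\max\pi$ for the highest level of $\pi$.

\begin{prop}\label{exh}{\bf (Exhaustion)}
{\rm (a)} There is $\ga\in(0,1/20]$ such that the following holds for all positive irreducible paths $\pi$ of span at most $n^3$, except for a family of weight $O(\exp(-n^{2/3}))$. Every interval $J\subseteq[0,\max\pi]$ with $|J|\le n$ contains at most $n^{1-\ga}$ sites not exhausted by $\pi$, and
\[
\big|D_J-\delta|J|\big|\le n^{1-\ga}.
\]

{\rm (b)} Let $p=0$ and $\eps>0$. The weight of all paths $\pi$ of span at most $n$ with $|D_{[0,\max\pi]}-\delta\max\pi|>\eps n$ decays exponentially in $n$.
\end{prop}
\begin{proof}
Let $c_1:=\min_e\mu(e)/2$ and let $c_2>0$ be small. Call a level $g$ \emph{$K$-good} if, at every site within $L$ levels of $g$ and for every $k\ge c_2K$, each $e\in\cE$ occurs at least $c_1k$ times among the first $k$ arrows. A level is bad with probability at most $Ce^{-cK}$. Levels more than $2L$ apart are independent.

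Suppose that $g$ is good and the walk has crossed the gap $g$ more than $K$ times. Then some site within $L$ levels of $g$ has been left at least $K/(2L|F|)$ times. If such a site $z$ has been left $k\ge c_2K$ times, then $z+e$ has been left at least $c_1k-1$ times. Following connectors, we see that every site of level $g$ is exhausted, provided $c_2$ is small and $K$ is large. Thus
\begin{equation}\label{good}
\parbox{11.5cm}{a level $g\in[0,\max\pi)$ contains an unexhausted site only if it is $K$-bad or the gap $g$ is $K$-thin.}
\end{equation}
Let $\Sigma_J$ be the sum of $h(I(z,i))$ over $h(z)\in J$ and $i\le M$. It is a sum of $|J|$ bounded i.i.d.\ variables with mean $\delta$. It differs from $D_J$ by at most $C$ times the number of unexhausted sites in $J$.

(a) Take $K:=\lfloor\eps_0\log n\rfloor$, with $\eps_0$ so small that $e^{-CK}\ge n^{-1/20}$ in Proposition \ref{thin}. Irreducible paths have $\chi\le1$. So those with more than $n^{4/5}$ thin gaps have weight at most $Cn^6\exp(-n^{3/4})$. By Lemma \ref{exit}, those longer than $n^7$ have weight at most $Cn^6e^{-cn}$.

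Choose $\ga\le1/20$ such that a level is bad with probability $O(n^{-3\ga})$. By the inequalities of Chernoff and Hoeffding, the following holds outside an event of probability $O(\exp(-cn^{4/5}))$: every $J\subseteq[0,n^3]$ with $|J|\le n$ contains at most $n^{1-2\ga}$ bad levels and has $|\Sigma_J-\delta|J||\le n^{9/10}$. By (\ref{good}), the walk can follow one of the remaining exceptional paths only on that small event. Summing over the $n^7$ possible lengths proves (a).

(b) Let $\varphi(\la):=\sum P(\pi)\la^{w}$, summed over slabs. Then $\sum_kb_k\la^k=\sum_j\varphi(\la)^j$. By (\ref{bk}), $b_k\to0$. Hence $\varphi(\la)<1$ for $\la<1$, and $(1-\varphi(\la))/(1-\la)\to\infty$ as $\la\nearrow1$.

Given $\eps_1>0$, choose $\la$ with $\varphi(\la)^{\eps_1}<\la$. Concatenations of $j$ slabs of total width at most $n$ have weight at most $\la^{-n}\varphi(\la)^j$. Allowing a factor $Cn^2$ for each of the two end pieces, we see that the paths of span at most $n$ with $\chi\ge\eps_1n$ have exponentially small weight.

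Let $\eps_2$ be a small multiple of $\eps$, and fix $K$ such that a level is bad with probability less than $\eps_2/2$. For $\eps_1$ small enough, Proposition \ref{thin} shows that the paths with $\chi<\eps_1n$ and more than $\eps_2n$ thin gaps have exponentially small weight. Conclude by (\ref{good}) as in (a), with $\eps_2n$ in place of $n^{1-2\ga}$ and $n^{9/10}$.
\end{proof}

If $p>0$, the \emph{leftover} of a slab is $\ell:=\delta w-D$. By (F2) and Lemma \ref{reg},
\[
|\ell|\le Cw\qquad\mbox{and}\qquad E_Q[\ell]=(\delta-1)m.
\]
Put
\[
v(r):=Q[w\ge r],\qquad \eta(n):=n^{-\ga/2}+E_Q\big[w,\,w>\sqrt n\,\big]^{1/2}.
\]
The function $\eta$ decreases to $0$. At this stage we know nothing about its rate.

\begin{lemma}\label{left}{\bf (Leftovers)}
Let $p>0$. Consider i.i.d.\ slabs with widths $w_i$ and leftovers $\ell_i$, and put $s_j:=w_1+\dots+w_j$. Outside an event of negligible probability,
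\begin{eqnarray}
|\ell_1+\dots+\ell_j-(\delta-1)mj|&\le& Cn^{1-\ga/2}\qquad\mbox{whenever $s_j\le n$},\label{l1}\\
mj-s_j&\le&C\eta(n)n\qquad\mbox{for all $j\le n$}.\label{l2}
\end{eqnarray}
Outside an event of probability $O(\eta(n))$ we also have $s_j-mj\le C\eta(n)n$ for all $j\le n$.
\end{lemma}
\begin{proof}
Set $w_i$ and $\ell_i$ equal to $0$ when $w_i>\sqrt n$. The truncated variables and their variances are bounded by $C\sqrt n$. By Bernstein's inequality, their first $n$ partial sums stay within $n^{7/8}$ of their means, up to negligible probability. This gives (\ref{l2}).

By Proposition \ref{exh}(a), $Q[w=k,\,|\ell|>k^{1-\ga}]\le C\exp(-k^{2/3})$. So up to negligible probability each discarded slab has $|\ell_i|\le n^{-\ga/2}w_i$, and the truncation changes the mean of $\ell$ by $O(n^{-\ga/2})$. This gives (\ref{l1}). Finally, by Markov's inequality the discarded widths add up to more than $\eta(n)n$ with probability at most $\eta(n)$.
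\end{proof}

\section{The walk seen from its first deep backtrack}\label{hooks}
Until Proposition \ref{rt} we assume $p>0$, and $r$ is a large integer. An \emph{$r$-hook} is a positive path without cut times which ends at the time $\rho_r$. Let $a(r)$ be the weight of all $r$-hooks. A slab is \emph{shallow} if $Y<r$ throughout it, which is the case if $w\le r$. Cutting at the cut times of the path up to $\rho_r$ shows that
\begin{equation}\label{dec}
\parbox{11.5cm}{every positive path on which $Y$ reaches $r$ splits uniquely into $j\ge0$ shallow slabs, an $r$-hook, and a continuation.}
\end{equation}

We define a probability measure $\bP_r$ on trajectories with an infinite past. Place i.i.d.\ slabs $\pi_1,\pi_2,\dots$ with law $Q$ one before the other, so that $\pi_1$ ends at $o$. Thus $\pi_j$ starts at level $-s_j$. At time $0$ an independent $r$-hook with law $P(\cdot)/a(r)$ starts at $o$. After the hook, a step $e$ from a site whose earlier steps were $e_1,\dots,e_k$ has probability $q(e_1,\dots,e_k,e)/q(e_1,\dots,e_k)$.

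Under $\bP_r$ the symbols $S,Y,T_x,\rho_x$ refer to times $t\ge0$. Facts (F1) and (F2), Lemma \ref{exit} and the description of attempts remain valid from time $\rho_r$ on. Put
\[
u:=S_{\rho_r}\ge r,\qquad \up:=\inf\{t>\rho_r:Y_t=0\}.
\]
The slabs \emph{touched} by time $t$ are $\pi_1,\dots,\pi_j$, where $j\ge0$ is minimal with $-s_j\le\min_{[0,t]}X$.

Let $\pi$ be a positive path made of $j$ slabs, an $r$-hook and a continuation. By the product formula for weights,
\begin{equation}\label{rn}
\bP_r[\mbox{the trajectory from the start of $\pi_j$ begins with $\pi$}]=P(\pi)/a(r).
\end{equation}
Together with (\ref{dec}) this gives two identities. For $x\ge r$ let $E_x$ be the event that $\rho_x<\infty$, the trajectory up to $\rho_x$ has no cut time after $0$, and the slabs touched by time $\rho_x$ are shallow. On $E_x$ the piece from the start of the last touched slab to $\rho_x$ is an $x$-hook, and each $x$-hook arises in exactly one way. Hence
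\begin{equation}\label{ratio}
a(x)=a(r)\,\bP_r[E_x].
\end{equation}
Similarly, let $\hat E$ be the event that there is a regeneration time after $0$ and all slabs ever touched are shallow. On $\hat E$ let $\hat\pi$ be the piece from the start of the last touched slab to the first such regeneration time. It is a slab. For $\Psi\ge0$,
\begin{equation}\label{slab}
p\,E_Q[\Psi,\ \mbox{the slab is not shallow}]=a(r)\,\bE_r[\Psi(\hat\pi),\ \hat E].
\end{equation}
The factor $p$ is the probability that the attempt starting at the end of $\hat\pi$ succeeds.

\begin{lemma}\label{apriori}{\bf (A priori bounds)}
For large $r$:

{\rm (a)} $a(x)\ge c\,a(r)$ for $r\le x\le2r$. In particular, $a(r)\ge r^{-C}$.

{\rm (b)} $v(r)\le Ca(r)$, and $\bP_r[u\ge jr]\le Ce^{-cj}$ for all $j\ge1$.

{\rm (c)} $ra(r)\to0$ as $r\to\infty$.
\end{lemma}
\begin{proof}
For $j\ge3$ let $G_j$ be the event, under $P$, that $T_{jr}<T_-\wedge\rho_r$ and the path up to $T_{jr}$ has no cut level in $(0,(j-2)r]$. A cut level in this interval which is present at time $T_{jr}$ cannot be destroyed up to time $\rho_r$. So the events $G_j$ decrease.

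If $G_3$ occurs and the attempt at $T_{3r}$ succeeds, then the first slab is wider than $r$. Hence $P[G_3]\le v(r)$. Success of the attempt at $T_{jr}$ rules out $G_{j+4}$. Therefore
\begin{equation}\label{Gj}
P[G_j]\le Ce^{-cj}v(r).
\end{equation}
The event $G_j$ occurs if the walk begins with an $r$-hook or a shallow slab which reaches level $jr$. By (\ref{slab}), non-shallow slabs have $Q$-probability at most $a(r)/p$. Thus
\begin{equation}\label{two}
\bP_r[u\ge jr]\le Ce^{-cj}\,\frac{v(r)}{a(r)},\qquad v(jr)\le\frac{a(r)}p+Ce^{-cj}v(r).
\end{equation}

(a) By (\ref{dec}) and (\ref{bk}), $P[\rho_r<T_-\wedge T_{3r}]\le3r\,a(r)$. Lemma \ref{seed} gives $a(r)\ge e^{-C\sqrt r}$. This is much larger than the weight $Ce^{-cr^2}$ of the hooks of span greater than $r^3$, and than the exceptional weight in Proposition \ref{exh}(a) with $n=r$. So with $\bP_r$-probability tending to $1$, the levels $(u-r,u]$ contain at most $r^{1-\ga}$ unexhausted sites at time $\rho_r$. Also $w_1,\dots,w_{3r}<r$ with probability at least $1-3rv(r)\to1$.

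With probability at least $c$, the free walk after $\rho_r$ loses $C_1r$ without rising $r/2$ above its running minimum. Meanwhile the walk cannot cross the nearly exhausted levels $(u-r,u]$. For $C_1$ large, (F2) forces $\rho_{2r}<\up$. Then $E_x$ occurs, and (a) follows from (\ref{ratio}).

(b) By (a), $a(r)\le Cj^Ca(jr)$. So (\ref{two}) yields
\[
\frac{v(jr)}{a(jr)}\le Cj^C+Cj^Ce^{-cj}\,\frac{v(r)}{a(r)}.
\]
Fix $j$ such that the last coefficient is at most $1/2$. Then $v/a$ is bounded along the large powers of $j$. By (a) and the monotonicity of $v$ it is bounded for all large $r$. The second claim now follows from (\ref{two}).

(c) Choose $K$ with $\bP_r[u<Kr]\ge1/2$. Consider $j\le r/(2m)$ slabs of total width at most $r$, followed by a hook with $u<Kr$. By the law of large numbers, these paths show that
\[
P[\rho_r<T_-\wedge T_{(K+1)r}]\ge c\,ra(r).
\]
The left-hand side is at most $P[T_r<T_-<\infty]+(K+1)r\,v(r)$, which tends to $0$.
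\end{proof}

Let $r\le n\le r^2$. By (\ref{rn}) and Lemma \ref{apriori}(a), we now have the following principle.
\begin{equation}\label{princ}
\parbox{11.5cm}{Let a family of positive paths of span $O(n)$ have negligible weight. Then, up to negligible $\bP_r$-probability, it contains no piece of the trajectory which begins at the start of some $\pi_j$ or at time $0$ and ends at or after $\rho_r$.}
\end{equation}

\begin{lemma}\label{drift}{\bf (Drift consumed during a backtrack)}
Let $r\le n\le r^2$. Up to negligible $\bP_r$-probability the following holds. If $\rho_r\le t<\up$, exactly $j$ slabs are touched by time $t$, and $u+s_j\le3n$, then
\[
D_t-D_{\rho_r}=\ell_1+\dots+\ell_j+O(n^{1-\ga}).
\]
\end{lemma}
\begin{proof}
The piece from the start of $\pi_j$ to time $t$ is positive and irreducible. By Proposition \ref{exh}(a) and (\ref{princ}), its cookie steps add up to $\delta(u+s_j)+O(n^{1-\ga})$. Those of the hook add up to $\delta u+O(n^{1-\ga})$, and those of $\pi_i$ to $\delta w_i-\ell_i$. Subtract.
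\end{proof}

\begin{prop}\label{rt}{\bf (Recurrence and transience)}
We have $p>0$ iff $\delta>1$. If $\pm\delta>1$ then $X_t\to\pm\infty$ a.s. If $|\delta|\le1$ then a.s.\ every site is visited infinitely often.
\end{prop}
\begin{proof}
Suppose that $\delta>1$ and $p=0$. By Proposition \ref{exh}(b), outside an event of exponentially small probability,
\[
B_t=-Y_t-(\delta-1)S_t+O(\eps n)\qquad\mbox{for all $t\le T_{2n}\wedge T_-$}.
\]
If this holds and $T_n<T_-$, then between $T_n$ and $T_{2n}\wedge T_-$ the martingale $B$ loses $cn$ without ever gaining $C\eps n$. For small $\eps$ this has conditional probability at most $1/2$. Hence $P[T_n<T_-]$ is exponentially small, contradicting Lemma \ref{seed}.

Suppose that $p>0$ and $\delta\le1$. Apply Lemma \ref{drift} and (\ref{l1}) with $n=\lceil r\log^2r\rceil$. By Lemma \ref{apriori}(b), $\bP_r[u>n]$ is negligible. On the event $w_1,\dots,w_{3r}<r$, up to negligible probability,
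\[
Y_t\ge r-(B_t-B_{\rho_r})-r^{1-\ga/3}\qquad\mbox{for $\rho_r\le t<\up\wedge\rho_{2r}$}.
\]
Gambler's ruin for the free walk and (\ref{ratio}) give
\[
a(2r)\ge a(r)\big(1/2-Cr^{-\ga/3}-3rv(r)\big).
\]
Since $m<\infty$, we have $\sum_k2^kv(2^k)<\infty$. So $2^ka(2^k)$ is bounded away from $0$, contradicting Lemma \ref{apriori}(c).

The jumps are bounded. Hence either $X_t\to+\infty$, or $X_t\to-\infty$, or some site is visited infinitely often. In the last case a.s.\ all sites are, because $\mu$ charges every step. The remaining claims follow from Lemmas \ref{reg} and \ref{plus}, applied to the walk and to its mirror image, whose parameter is $-\delta$.
\end{proof}

\section{Diffusion approximation and asymptotics of backtracks}\label{diff}
From now on $\delta>1$.

\begin{prop}\label{approx}{\bf (Approximation and isolation of a backtrack)}
Let $r\le n\le r^2$ and $\Delta:=C_2\eta(n)n$, with $C_2$ large. One can define $Z=Z^{r,u}$ under $\bP_r$, driven by a Brownian motion independent of the slabs and the hook, such that the following holds outside an event of probability $O(\Delta/r+e^{-cn/r})$.
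\begin{itemize}
\item[(i)] $u\le n$, and $|s_j-mj|\le\Delta$ for all $j\le2n$.
\item[(ii)] $|Y_{\rho_r+t}-Z(\si^2t)|\le\Delta$ for $0\le t\le(\up\wedge\rho_n)-\rho_r$.
\item[(iii)] If $\up<\rho_n$ then $Y_t<r$ for $\up\le t\le T_n$.
\end{itemize}
\end{prop}
\begin{proof}
We may assume $\Delta<r/4$. Write $\Delta_0:=\eta(n)n\ge n^{1-\ga/2}$. Claim (i) follows from Lemmas \ref{apriori}(b) and \ref{left}, with $O(\Delta_0)$ in place of $\Delta$. It implies $w_j=O(\Delta_0)$ for $j\le2n$.

(ii) For $\rho_r\le t<\up\wedge\rho_n$ we have $-\min_{[0,t]}X=(Y^*_t-u)^+$. If $j$ slabs are touched, then $s_j$ and $mj$ are both within $O(\Delta_0)$ of this number. By Lemma \ref{drift} and (\ref{l1}),
\begin{equation}\label{eq}
Y_t=r-(B_t-B_{\rho_r})-(\delta-1)(Y_t^*-u)^++O(\Delta_0).
\end{equation}
By Lemma \ref{exit}, this period lasts at most $n^3$ steps, up to negligible probability. By (F2) all but $O(n)$ of them are free. Couple the negative of the free walk to $W$ by Lemma \ref{kmt}. Using also the modulus of continuity of $W$, we obtain, up to negligible probability,
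\[
-(B_t-B_{\rho_r})=W(\si^2(t-\rho_r))+O(n^{2/3}).
\]
By (\ref{solve}), the solution of (\ref{Z}) is a Lipschitz function of the driving path in the uniform norm. So (\ref{eq}) implies (ii).

(iii) Let $\up<\rho_n$, and let $t\in[\up,T_n]$ be such that $Y<r$ on $[\up,t]$. During $[\up,t]$ we have $X>u-r\ge0$, so the number $j$ of touched slabs does not change. Cut the piece from the start of $\pi_j$ to time $t$ at its cut times, none of which precedes $\up$. We get a first irreducible piece and possibly some new slabs and a last irreducible piece.

Paths for which one of the two end pieces violates Proposition \ref{exh}(a), or the new slabs violate (\ref{l1}) or (\ref{l2}), have negligible weight. Indeed, by Lemma \ref{exit} the other parts contribute only polynomial factors. By (\ref{princ}) we may discard these paths. The cookie steps of our piece then add up to
\[
\delta(S_t+s_j)-\sum_{\rm new}\ell+O(n^{1-\ga}).
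\]
For $t=\up$ there are no new slabs. For general $t$ their total width is at most $S_t-S_\up$, so that
\[
\sum_{\rm new}\ell\le(\delta-1)(S_t-S_\up)+O(\Delta_0).
\]
Therefore $D_t-D_\up\ge S_t-S_\up-O(\Delta_0)$. Since $X_t-X_\up=S_t-S_\up-Y_t$, this means
\[
B_t-B_\up\le-Y_t+O(\Delta_0).
\]
If (iii) fails, the free walk after $\up$ thus loses $r-O(\Delta_0)$ before it gains $O(\Delta_0)$. This has probability $O(\Delta/r)$.
\end{proof}

\begin{prop}\label{asym}{\bf (Asymptotics of $a$)}
There are $c_*\in(0,\infty)$ and $\alpha>0$ such that $\eta(n)=O(n^{-\alpha})$ and
\[
\lim_{r\to\infty}r^\delta a(r)=\lim_{r\to\infty}a(r)\,\bE_r\big[ru^{\delta-1}\big]=c_*.
\]
\end{prop}
\begin{proof}
We first show that for $r\le x\le n\le r^2$ with $\Delta<r/4$,
\begin{equation}\label{key}
\frac{a(x)}{a(r)}=\frac{\bE_r[ru^{\delta-1}]}{x^\delta}+O\Big(\frac{\eta(n)n}r+e^{-cx/r}+e^{-cn/x}\Big).
\end{equation}
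Work on the event of Proposition \ref{approx}. If $\rho_x<\up$ then $E_x$ occurs, since the touched slabs are shallow by (i).

Conversely, suppose that $E_x$ occurs and $\up<\rho_x$. By (iii), $T_n<\rho_x$. So the path up to $T_n$ has no cut level in $(0,n-2x]$. By Lemma \ref{apriori}(b) we may assume $u\le x/2$, at the cost $Ce^{-cx/r}$. Considering the attempts at $T_x,T_{5x},T_{9x},\dots$ as for (\ref{Gj}), we see that this case has probability at most $Ce^{-cn/x}$.

It remains to compute $\bP_r[\rho_x<\up]$. By (ii), this event is implied by $Z$ reaching $x+2\Delta$ before $2\Delta$, and it implies that $Z$ reaches $x-2\Delta$ before $-2\Delta$. By Lemma \ref{pbm}(a), given $u\le x/2$ both have probability $ru^{\delta-1}x^{-\delta}+O(\Delta/r)$. Now (\ref{key}) follows from (\ref{ratio}) and Lemma \ref{apriori}(b).

Given a large $x$, put $\eps(x):=\eta(x)^{1/(\delta+3)}$, $r:=\lceil\eps(x)x\rceil$ and $n:=\lceil x/\eps(x)\rceil$. Apply (\ref{key}) with these $r$ and $n$ to $x$ and to any $x'\in[x,2x]$. Since $u\ge r$, the main terms are at least $c\,\eps(x)^\delta$, while the errors are $O(\eps(x)^{\delta+1})$. Hence
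\begin{equation}\label{rec}
(x')^\delta a(x')=x^\delta a(x)\big(1+O(\eps(x))\big).
\end{equation}
As $\eps(x)\to0$, this gives $a(x)=x^{-\delta+o(1)}$. By Lemma \ref{apriori}(b), $v(x)\le x^{-\delta+o(1)}$. Since $\delta>1$, it follows that $\eta$ decays polynomially. Then $\sum_k\eps(2^k)<\infty$, and (\ref{rec}) shows that $x^\delta a(x)$ has a positive finite limit $c_*$.

For the second limit use (\ref{key}) with $x=\lceil r^{1+\beta}\rceil$, $n=\lceil r^{1+2\beta}\rceil$ and $\beta>0$ small.
\end{proof}

\begin{lemma}\label{tails}
Each of the following is $O(x^{1-\delta})$:

{\rm (a)} the probability that $T_x<T_-<\infty$;

{\rm (b)} the conditional probability, at a stopping time $\tau$, that the walk later reaches level $S_\tau+x$ but has no regeneration at a level in $(S_\tau,S_\tau+x]$ (under $P$, or under $\bP_r$ if $\tau\ge\rho_r$);

{\rm (c)} the probability $\psi(x)$ that $\inf X\le-x$.
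\end{lemma}
\begin{proof}
(a) If $T_x<T_-<T_{2x}$ then $\rho_{\lfloor x/2\rfloor}<T_-\wedge T_{2x}$. By (\ref{dec}) and (\ref{bk}) this has probability at most $2x\,a(\lfloor x/2\rfloor)$. Sum over $x,2x,4x,\dots$.

(b) Consider the successive attempts after $\tau$. On the event in question, for some $k\ge1$ the first $k$ attempts fail and one of them climbs at least $x/k-2L$ levels. By (a), the probability is at most $C\sum_kk(1-p)^{k-1}(x/k)^{1-\delta}$.

(c) By Proposition \ref{rt}, Proposition \ref{exh}(b) applies to the mirror image of the walk. So outside an event of exponentially small probability, $D_t=\delta(-X)^*_t+O(\eps x)$ as long as $X$ stays in $(-2x,\eps x)$. After the first time $\tau$ at which $X\le-x$, this gives
\[
-X_t=x-(B_t-B_\tau)-\delta\big((-X)_t^*-x\big)+O(\eps x).
\]
This is (\ref{Z}) with $\delta+1$ in place of $\delta$. By Donsker's theorem, (\ref{solve}) and Lemma \ref{pbm}(a), the free walk allows such a path to reach $2x$ before $-\eps x$ with probability at most $2^{-\delta-1}+O(\eps)+o(1)$. For fixed small $\eps$ and large $x$ this is at most $2^{-\delta}$.

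By (b), the walk reaches $\eps x$ and afterwards a negative level with probability $O(x^{1-\delta})$. Hence $\psi(2x)\le2^{-\delta}\psi(x)+Cx^{1-\delta}$, and (c) follows by iteration.
\end{proof}

\section{Proof of the main results}\label{main}
Let $\beta>0$ be small, $r:=\lceil n^{1-\beta}\rceil$ and $N:=\lceil n^{1+\beta}\rceil$. Apply Proposition \ref{approx} with $N$ in place of $n$. By Proposition \ref{asym}, $\Delta=O(n^{1+\beta-\alpha})$. Let $\cG$ be the event that the following statements hold.
\begin{itemize}
\item[(G1)] Claims (i)--(iii) hold, $\up<\rho_N$, and $u\le r\log^2n$.
\item[(G2)] The slabs $\pi_1,\dots,\pi_{2N}$ and the hook together take at most $n^{2-\beta}$ steps.
\item[(G3)] Within $n^{2-\beta}$ steps after $\up$ there is a regeneration, at a level at most $S_\up+r$.
\item[(G4)] The first zero of $Z$ is within $n^{2-\beta}$ of $\si^2(\up-\rho_r)$. Up to the later of these times, $Z$ oscillates by at most $n^{1-\beta/3}$ on time intervals of length $n^{2-\beta}$.
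\end{itemize}
For $j\le2N$ let $Y^{n,j}$ be the $n$-rescaling of $Y$ from the start of $\pi_j$ to the first regeneration after time $0$. Here $Y$ is again the distance to the running maximum.

\begin{lemma}\label{conv}
If $\beta$ is small enough then $a(r)\bP_r[\cG^c]=O(N^{-\delta})$. For any, possibly random, $j=j_n\le2N$,
\[
n^\delta a(r)\,\bP_r[Y^{n,j}\in\cdot\,,\ \cG]\longrightarrow c_*\bn\qquad\mbox{away from $0$}.
\]
\end{lemma}
\begin{proof}
Under (i), $\rho_N<\up$ implies $E_N$. So by (\ref{ratio}) and Lemma \ref{apriori}(b), (G1) fails with probability $O(\Delta/r+(r/N)^\delta)$. Assume (G1).

By Lemma \ref{exit} and (\ref{princ}), up to negligible probability the hook takes at most $r^2\log^7n$ steps and each $\pi_j$, $j\le2N$, takes at most $w_j^2\log^2n$ steps. Since $\sum_{j\le2N}w_j^2=O(\Delta N)$, this gives (G2) if $4\beta<\alpha$.

By (iii) the walk reaches $S_\up+r$, and between $\up$ and that time its span is $O(r)$. By Lemmas \ref{tails}(b) and \ref{exit}, (G3) fails with probability $O(r^{1-\delta})$.

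By (ii), both times in (G4) lie between the hitting times of $2\Delta$ and $-2\Delta$ by $Z$. Below the level $r$, $Z$ moves as a Brownian motion. So these hitting times differ by more than $n^{2-\beta}$ with probability $O(\Delta/r)$. The bound on the oscillation fails with negligible probability.

For small $\beta$ all these probabilities are $O((r/N)^\delta)$. This proves the first claim.

Let $Z^{n}$ be $Z(n^2\cdot)/n$ stopped at $0$. On $\cG$, the piece defining $Y^{n,j}$ has $Y<r$ outside $[\rho_r,\up]$. Hence $Y^{n,j}$ is within a deterministic distance $o(1)$ of $Z^n$. Apply Lemma \ref{pbm}(c), conditionally on $u\le r\log^2n$, to the pair $(r/n,u/n)$. With the second limit in Proposition \ref{asym} it shows that $n^\delta a(r)\bP_r[Z^n\in\cdot\,]\to c_*\bn$ away from $0$. The event $\cG^c$ contributes $O((n/N)^\delta)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{back}]
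On $\cG$ at most $2N$ slabs are touched, all of them shallow, and $\hat E$ occurs. By (\ref{Gj}) and Lemma \ref{exit}, a shallow slab has width at most $r\log^2n$ and takes at most $n^{2-\beta}$ steps, up to negligible probability. Let $Y^n$ be the $n$-rescaling of $Y$ along a slab. Then (\ref{slab}) and Lemma \ref{conv} give
\begin{equation}\label{slablim}
n^\delta\,Q[Y^n\in\cdot\,]\longrightarrow(c_*/p)\,\bn\qquad\mbox{away from $0$}.
\end{equation}
Put $c_0:=c_*/(pm)$.

After an a.s.\ finite time the walk consists of i.i.d.\ slabs, and the $j$-th of them lies at level $(m+o(1))j$. By (\ref{slablim}) and the Poisson limit theorem, the statement of (a) holds for slabs in place of backtracks. Under $\bn$, $f$ is strictly positive on $(0,\zeta)$. So if rescaled slabs converge to such an $f$, then each contains one backtrack whose rescaling converges to $f$, and the rescalings of all its other backtracks tend to $0$. This proves (a).

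Let $\delta<2$. By (\ref{slablim}), the duration of a slab exceeds $t$ with probability at most $Ct^{-\delta/2}$. Fix $K$ and consider, among the first $Kn^\delta$ slabs, those whose rescaling is within $\eps$ of $0$. Their total rescaled duration has mean at most $CK\eps^{1-\delta/2}$, and $Y\le\eps n$ during them. The same bounds hold for the limiting Poisson process, by Lemma \ref{pbm}(b).

The remaining slabs converge by (a). Let $n\to\infty$ and then $\eps\searrow0$. We find that the rescaled starting times of the large slabs converge, jointly with (a), to the times $\cT(x_i-)$, and that $\si^2T_{xn^\delta}/n^2$ converges to $\cT(x)$. The first fact gives the locally uniform convergence of the rescaled $Y$ to $\cY$. The second gives that of the rescaled $S$ to $\Lambda$, because $\cT$ is strictly increasing and unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exc}]
We know from Proposition \ref{rt} that $p>0$. On $\{T_-<\infty\}$ let $V_n\in\R\times\cU$ be the pair in the statement. For $f\in\cU$ with $H>x$ let $f^x$ be $f$ stopped on reaching $x$. We claim that for every bounded Lipschitz $\Psi$ vanishing near $0$,
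\begin{equation}\label{exlim}
\lim_{n\to\infty}n^{\delta-1}E[\Psi(V_n),\,T_-<\infty]=pc_0\int_0^\infty\bn[\Psi(x,f^x),\,H>x]\,dx.
\end{equation}
If $T_-\le\rho_r$ then $S_{T_-}\le r$. By Lemma \ref{exit}, $\Psi(V_n)=0$ in this case, up to negligible probability.

Otherwise decompose the path by (\ref{dec}). By Lemma \ref{tails}(a), the case of more than $N$ slabs has probability $O(N^{1-\delta})$. The case of $j\le N$ slabs contributes $a(r)$ times an expectation under $\bP_r$. In this expectation $\pi_1,\dots,\pi_j$ are required to be shallow, and the path starts with $\pi_j$ and is stopped on going below $-s_j$. By Lemma \ref{conv}, restricting all these expectations to $\cG$ costs $O(N^{1-\delta})=o(n^{1-\delta})$ in total.

On $\cG$ the $j$ slabs are shallow, and $X\ge0$ after time $\up$. So the walk goes below $-s_j$ iff $Y$ exceeds $s_j+u=mj+o(n)$ before $\up$. In that case $V_n$ is the pair formed by $(s_j+u)/n$ and $Y^{n,j}$ stopped on exceeding this value. Moreover, by (G2) the maximum is reached within $n^{2-\beta}$ steps.

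Put $j=\lfloor xn/m\rfloor$, so that the sum over $j$ becomes $n/m$ times an integral over $x$. For fixed $x>0$, $\bn$-almost every $f$ which reaches $x$ exceeds it immediately afterwards. So $(x',f')\mapsto\Psi(x',(f')^{x'})\mathbf 1\{H(f')>x'\}$ is continuous at $(x,f)$ for $\bn$-almost every $f$. By Lemma \ref{conv}, $n^\delta$ times the $j$-th term converges to $c_*\bn[\Psi(x,f^x),\,H>x]$.

These rescaled terms are uniformly bounded, since $\Psi(V_n)\ne0$ forces $Z^n$ to stay away from $0$. By Lemma \ref{tails}(a), the values $x>K$ contribute $O(K^{1-\delta})$ to the left-hand side of (\ref{exlim}). Dominated convergence proves (\ref{exlim}), as $c_*/m=pc_0$.

By scaling, the right-hand side of (\ref{exlim}) equals
\[
pc_0\int_0^\infty E\big[\Psi\big(x,\,x\Gamma(\cdot/x^2)\big)\big]\,x^{-\delta}\,dx.
\]
The sets $\{x\ge1\}$ and $\{\zeta>\si^2\}$ are continuity sets of this measure. The first gives (\ref{depth}) and the conditional limit theorem. The second gives (\ref{dur}) along the squares, and hence in general by monotonicity. The statement about the time of the maximum was obtained above.
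\end{proof}

\begin{proof}[Proof of Corollary \ref{strong}]
By Proposition \ref{rt} and symmetry we may assume $\delta>1$. Let the walk step to $(1,0)$, stay at positive levels for more than $n$ steps, come back to a level $\le0$, and then follow a connector until it hits $o$. No step has been taken before from the sites which this connector leaves. So by (\ref{q}) and (\ref{dur}),
\[
P[n<R<\infty]\ge c\,P[n<T_-<\infty]\ge c\,n^{-(\delta-1)/2}.
\]
Conversely, let $x:=\lceil\sqrt n/\log n\rceil$. If $n<R<\infty$, then the walk stays in $(-x,x)$ for $n$ steps, or reaches $x$ and later returns to level $0$, or reaches $-x$. By Lemmas \ref{exit} and \ref{tails}(b),(c),
\[
P[n<R<\infty]\le C\,n^{-(\delta-1)/2}(\log n)^{\delta-1}.
\]
The two bounds give the criterion for the moments.
\end{proof}

\section{Appendix: Facts about Brownian motion}
\begin{lemma}\label{kmt}{\bf (\cite{KMT76})}
Let $(V_k)$ be a random walk with bounded centered steps of variance $\si^2$. It can be coupled with a standard Brownian motion $W$ such that for all $n\ge2$ and $x\ge0$,
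\[
P\Big[\max_{k\le n}|V_k-W(\si^2k)|>C\log n+x\Big]\le Ce^{-cx}.
\]
\end{lemma}

For $\delta\ge1$ and any driving path $g$, the equation $Z=g-(\delta-1)(Z^*-u)^+$ implies $g^*=Z^*+(\delta-1)(Z^*-u)^+$. Its unique solution is therefore
\begin{equation}\label{solve}
Z=g-(1-1/\delta)(g^*-u)^+.
\end{equation}
Let $\theta_x$ denote the hitting time of $x$. Computations like part (a) below are well known for perturbed Brownian motion, see \cite{Don98,DWY98}. We include the short proof.

\begin{lemma}\label{pbm}{\bf (Perturbed Brownian motion and its excursion measure)}
Let $\delta>1$.

{\rm (a)} For $0<y\le u\le x$, the process $Z^{y,u}$ satisfies
\[
P[\theta_x<\theta_0]=\frac{yu^{\delta-1}}{x^\delta},\qquad
E\big[e^{-\la^2\theta_x/2},\,\theta_x<\theta_0\big]=\frac{\sinh(\la y)\sinh^{\delta-1}(\la u)}{\sinh^\delta(\la x)}.
\]

{\rm (b)} There is a unique measure $\bn$ satisfying {\rm (\ref{n})} and carried by the paths with $f(0)=f(\zeta)=0$ and $f>0$ on $(0,\zeta)\ne\emptyset$. The map $f\mapsto xf(\cdot/x^2)$ takes $\bn$ to $x^\delta\bn$, and $\bn[\zeta\ge t]=c\,t^{-\delta/2}$.

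{\rm (c)} Let $y,u\to0$ with $u^2\le y\le u$. Then the law of $Z^{y,u}$ stopped at $0$, divided by $yu^{\delta-1}$, converges to $\bn$ away from $0$.
\end{lemma}
\begin{proof}
(a) The process $Z^*\vee u$ increases only when it equals $Z$. By It\^o's formula,
\[
e^{-\la^2t/2}\sinh(\la Z(t))\,\sinh^{\delta-1}\big(\la(Z^*(t)\vee u)\big)
\]
is a local martingale. The time $\theta_x\wedge\theta_0$ has an exponential tail, since until then $W$ is confined to a bounded interval. Optional stopping gives the second formula, and $\la\searrow0$ gives the first.

(b) After hitting $x\ge u$, the process $Z^{y,u}$ continues as an independent copy of $Z^{x,x}$. By (a), the requirements (\ref{n}) for different $y$ are thus consistent. To construct $\bn[\,\cdot\mid H\ge1]$, take for each $k\ge1$ an independent copy of $Z^{2^{-k},2^{-k}}$, conditioned to reach $2^{1-k}$ before $0$ and stopped there. Concatenate these in order of increasing height, and append $Z^{1,1}$ stopped at $0$.

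By (a), the total duration $\Theta$ of the conditioned pieces satisfies $E[e^{-\la^2\Theta/2}]=(\la/\sinh\la)^\delta$. So it is finite and has all moments. The same construction at the heights $2^{-k}$ defines $\bn$. Uniqueness holds because $\theta_y\searrow0$ as $y\searrow0$, and the scaling property follows from uniqueness.

Given $1\le H<2$, the lifetime $\zeta$ has all moments. By scaling,
\[
\bn[\zeta\ge1]\le1+\sum_{k\ge1}2^{k\delta}\,\bn[\zeta\ge4^k,\ 1\le H<2]<\infty,
\]
and scaling gives the tail of $\zeta$.

(c) The process $Z^{y,u}$ leaves $(0,u)$ by time $u$, except with probability $Ce^{-c/u}=o(yu^{\delta-1})$. It leaves at $u$ with probability $y/u$ and then continues as $Z^{u,u}$. Let $\Psi$ be bounded and Lipschitz and vanish near $0$. Up to $o(1)$, the normalized expectation of $\Psi$ equals the integral of $\Psi(f_u)$ with respect to $\bn$ over $\{H\ge u\}$. Here $f_u$ is obtained from $f$ by replacing the part before $\theta_u$ by an independent piece of height and duration at most $u$. We have $f_u\to f$ in $\cU$. For small $u$, $\Psi(f_u)$ vanishes unless $f$ lies in a fixed set bounded away from $0$, which has finite measure by (b). Dominated convergence completes the proof.
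\end{proof}

\end{document}
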